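# An elementary proof of the Auffinger–Ben Arous complexity formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formula of Auffinger and Ben Arous for the mean number of critical points of fixed index of a mixed spherical spin glass. Beyond elementary analysis and probability, it uses only the Kac–Rice formula and the unnormalized joint density of the GOE eigenvalues. The random matrix estimates follow from Cauchy's integral formula and two changes of variables. The proof needs no semicircle law, no concentration of measure, no large deviation theorem and no Selberg integral.

## 1. The theorem and what is new

Let $\nu(t)=\sum_{p\ge2}\beta_p^2t^p$, where $\beta_p\ge0$, $\sum_p2^p\beta_p<\infty$ and $\nu(1)=1$. Let $H_N$ be the smooth centered Gaussian field on the sphere of radius $\sqrt N$ in $\mathbb R^N$ with covariance $N\nu(\sigma\cdot\sigma'/N)$. Let $\mathrm{Crt}_{N,k}(B)$ be the number of critical points of $H_N$ of index $k$ at which $H_N/N\in B$. Write
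$$
\nu'=\nu'(1),\qquad \nu''=\nu''(1),\qquad \alpha^2=\nu''+\nu'-\nu'^2,\qquad E_\infty=\frac{2\nu''-\alpha^2}{\nu'\sqrt{\nu''}} .
$$
Then $\nu''\ge\nu'>0$ and $E_\infty>0$. Also $\alpha^2\ge0$, with equality only for the pure models $\nu(t)=t^p$. Put
$$
I(x)=\frac12\int_2^x\sqrt{y^2-4}\,dy\quad(x\ge2),\qquad I(x)=0\quad(x<2),
$$
and, for $\alpha>0$,
$$
\varphi(u,x)=-\frac{(\nu''+\nu')u^2+2\nu'\sqrt{\nu''}\,ux+(\nu''-\alpha^2/2)x^2}{2\alpha^2}.
$$

**Theorem 1** (Auffinger–Ben Arous [AB, Theorem 1.1]). *Let $\alpha>0$ and fix $k\ge0$. The function*
$$
\theta_{k,\nu}(u)=\frac12\log\frac{\nu''}{\nu'}+\max_{x\ge2}\big\{\varphi(u,x)-(k+1)I(x)\big\}\tag{1}
$$
*is continuous, and for every open set $B\subseteq\mathbb R$,*
$$
\lim_{N\to\infty}\frac1N\log\mathbb E\,\mathrm{Crt}_{N,k}(B)=\sup_{u\in B}\theta_{k,\nu}(u).\tag{2}
$$
*If $u\ge-E_\infty$, the maximum in (1) is attained at $x=2$. Otherwise it is attained at the unique $x>2$ with*
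$$
u=-\frac{E_\infty}{2}\,x-\frac{(k+1)\alpha^2}{2\nu'\sqrt{\nu''}}\sqrt{x^2-4}.\tag{3}
$$

To recover the notation of [AB], set $\lambda=-x/\sqrt2$. Then $\varphi(u,x)$ is their $F(\lambda,u)$, $I(x)$ is their $I_1(|\lambda|)$, equation (3) is their (2.11), and (1) is their (2.10). That formula divides by $\alpha^2$. The pure case $\alpha=0$ is due to Auffinger, Ben Arous and Černý [ABC], and our proof covers it too (Section 4).

### Previous proofs

The proof in [AB] follows [ABC] and is related to earlier work of Fyodorov [F]. It expresses the mean count through one GOE eigenvalue, quotes the large deviation principle for that eigenvalue [ABC, Theorem A.1], and applies Laplace's method.

The difficulty lies in the quoted theorem, which extends a result of Ben Arous, Dembo and Guionnet [BDG]. Its proof removes the extreme eigenvalues and compares with a smaller ensemble. This requires:

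- the large deviation principle at speed $N^2$ for the empirical spectral measure [BG];
- asymptotics of ratios of Selberg integrals;
- a separate tail bound, to truncate the spectrum;
- the logarithmic potential of the semicircle law, and a treatment of the singularity of the logarithm.

There are other approaches to extreme eigenvalues and to Kac–Rice determinants. They use concentration of measure [BBM], weighted potential theory [Bl], or spherical integrals [GH, GHR]. Each of them relies on concentration of the empirical measure around its limit.

### What is new

The theorem is not new, and we keep the reduction to one eigenvalue followed by Laplace's method. What is new is a proof that needs none of the four items above. It never determines the limiting spectral measure and never evaluates a normalizing constant.

- **Right tail, upper bound.** Cauchy's formula gives the sharp exponential bound for one eigenvalue, whatever the positions of the others. Applying it $k+1$ times gives the factor $k+1$ in (1).
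- **Left tail, and right tail lower bound.** One change of variables shows that the Stieltjes transform $G$ satisfies $G^2-yG+1\le o(1)$ at real points $y$ to the right of the spectrum. For $|y|<2$ this is impossible, which gives the left tail. For $y>2$ it bounds the cost of translating the top eigenvalues to the right, which gives the lower bound.
- **The exact formula.** The Kac–Rice integrand contains a kernel that does not depend on $\nu$. We read it off from the case $\nu(t)=t^2$, where the critical points are eigenvectors.

The individual devices have precedents. Lemma 3 is an explicit $L^1$ form of the Mhaskar–Saff inequality for weighted polynomials [MS]. Inequalities of this kind are applied to single particles of a log-gas by Bloom [Bl, Lemma 3.11], and related maximum principles appear in [Am, T]. The change of variables in Lemma 4 is a finite version of the one behind the loop equation; see [J] and [BEMN, §2.3]. The quadratic model appears as a consistency check in [ABC, Remark 2.3], and Nicolaescu [N] uses Kac–Rice to compute the GOE normalizing constant. To my knowledge, the proof of the full large deviation estimates from Lemmas 3 and 4 alone is new.

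## 2. The top eigenvalues of the GOE

Let $A$ be a symmetric $N\times N$ matrix whose entries $A_{ij}$, $i\le j$, are independent centered Gaussians of variance $(1+\delta_{ij})/N$. Its ordered eigenvalues have a density on the chamber $W=\{\lambda_1>\dots>\lambda_N\}$, namely [AGZ, Theorem 2.5.2]
$$
\rho(\lambda)\ \propto\ \prod_{i<j}|\lambda_i-\lambda_j|\,\prod_i e^{-N\lambda_i^2/4}.\tag{4}
$$

**Proposition 2.** *Fix $m\ge1$.*

*(a) For $x>2$ there is $C(x)$ such that $\mathbb P(\lambda_m\ge x)\le C(x)^m e^{-NmI(x)}$ for all $N\ge m$.*

*(b) For $x<2$ there is $c>0$ such that $\mathbb P(\lambda_m\le x)\le e^{-cN^2}$ for all large $N$.*

*(c) For $x\ge2$ and $0<\delta<1$, we have $\mathbb P(|\lambda_m-x|<\delta)\ge\frac12e^{-Nm(I(x+\delta)+\delta)}$ for all large $N$.*

### Cauchy's formula gives (a)

**Lemma 3.** *Let $x=z+1/z$ with $0<z<1$, and put $\kappa(x)=[\pi(1-z)(1-z^2)]^{-1}$. Every polynomial $P$ of degree at most $N$ satisfies*
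$$
|P(x)|\,e^{-Nx^2/4}\le\kappa(x)\,e^{-NI(x)}\int_{-2}^2|P(y)|\,e^{-Ny^2/4}\,dy .
$$

*Proof.* The function
$$
\Phi(w)=(1-w^2)\,w^NP(w+1/w)\,e^{-N(1+w^2)/2}
$$
is entire. If $w=e^{i\omega}$ and $y=2\cos\omega$, then $|\Phi(w)|=2|\sin\omega|\,|P(y)|e^{-Ny^2/4}$. Cauchy's formula on the unit circle therefore gives
$$
|\Phi(z)|\le\frac1{2\pi(1-z)}\int_0^{2\pi}|\Phi(e^{i\omega})|\,d\omega=\frac1{\pi(1-z)}\int_{-2}^2|P(y)|e^{-Ny^2/4}\,dy .
$$
Next, $I(z+1/z)=(z^{-2}-z^2)/4+\log z$, because both sides vanish at $z=1$ and have derivative $-(z^{-1}-z)^2/(2z)$. Hence
$$
|\Phi(z)|=(1-z^2)\,|P(x)|\,e^{-Nx^2/4}\,e^{NI(x)}.\qquad\square
$$

*Proof of Proposition 2(a).* List the eigenvalues in uniformly random order as $\eta_1,\dots,\eta_N$. By (4), the conditional density of $\eta_i$ given all the others is proportional to $|P(y)|e^{-Ny^2/4}$, where $P(y)=\prod_{j\ne i}(y-\eta_j)$. By Lemma 3, this density is at most $\kappa(y)e^{-NI(y)}$ at every $y>2$. Since $\kappa$ is decreasing and $I$ is convex,
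$$
\mathbb P\big(\eta_i\ge x\mid \eta_j,\ j\ne i\big)\le q:=\frac{\kappa(x)}{NI'(x)}\,e^{-NI(x)} .
$$
Applying this $m$ times shows that any $m$ specified coordinates are all at least $x$ with probability at most $q^m$. So $\mathbb P(\lambda_m\ge x)\le\binom Nm q^m\le(Nq)^m$. $\square$

### A quadratic inequality gives (b) and (c)

For $y>\lambda_m$, define
$$
G(y)=\frac1N\sum_{j>m}\frac1{y-\lambda_j}\ \ge0 .
$$

**Lemma 4.** *Fix $m\ge1$, $y\in\mathbb R$ and $\varepsilon>0$. There is $c>0$ such that, for all large $N$,*
$$
\mathbb P\big(\lambda_m\le y-\varepsilon\ \text{ and }\ G(y)^2-yG(y)+1\ge\varepsilon\big)\le e^{-cN^2}.
$$

*Proof.* Choose $f\in C^1(\mathbb R)$ with $f(s)=1/(y-s)$ for $s\le y-\varepsilon$ and $f(s)=0$ for $s\ge y$. The functions $f(s)$, $f'(s)$ and $sf(s)$ are bounded. Write $f_i=f(\lambda_i)$.

For $0<t\le1/(2\|f'\|_\infty)$, the map $T\lambda=(\lambda_i+tf_i)_{i\le N}$ is a diffeomorphism of $W$. Therefore
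$$
R=\frac{\rho(T\lambda)}{\rho(\lambda)}\prod_i\big(1+tf'(\lambda_i)\big)
$$
satisfies $\mathbb ER=1$. By (4), with implied constants depending only on $f$ and $m$,
$$
\begin{aligned}
\log R&=\sum_{i<j}\log\Big(1+t\,\frac{f_i-f_j}{\lambda_i-\lambda_j}\Big)-\frac N4\sum_i\big(2t\lambda_if_i+t^2f_i^2\big)+O(N)\\
&=t\Big[\sum_{i<j}\frac{f_i-f_j}{\lambda_i-\lambda_j}-\frac N2\sum_i\lambda_if_i\Big]+O(t^2N^2+N).
\end{aligned}
$$
The terms with $i\le m$ contribute $O(N)$ to the bracket. If $\lambda_m\le y-\varepsilon$, then for distinct $i,j>m$,
$$
\frac{f_i-f_j}{\lambda_i-\lambda_j}=f_if_j,\qquad\lambda_if_i=yf_i-1 .
$$
In that case the bracket equals $\frac{N^2}2\big(G(y)^2-yG(y)+1\big)+O(N)$.

On the event in the statement we thus have $\log R\ge(t\varepsilon/2-Ct^2)N^2-CN$. Fix $t$ so small that $Ct<\varepsilon/2$, and apply Markov's inequality to $R$. $\square$

*Proof of Proposition 2(b).* Choose $y$ with $\max(x,0)<y<2$. Every real number $G$ satisfies $G^2-yG+1\ge1-y^2/4>0$. Apply Lemma 4 with $\varepsilon=\min(y-x,\,1-y^2/4)$. $\square$

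*Proof of Proposition 2(c).* By (a) and (b), each of $\lambda_1,\dots,\lambda_m$ tends to $2$ in probability. For $y\ge0$, set
$$
D(y)=\big(y/2-G(y)-I'(y)\big)_+\ \text{ if }y>\lambda_m,\qquad D(y)=0\ \text{ otherwise}.
$$
Then $0\le D(y)\le y/2$. We claim that $D(y)\to0$ in probability for each $y\ne2$. For $y<2$ this follows from (b). For $y>2$, use
$$
G^2-yG+1=(y/2-G)^2-I'(y)^2 .
$$
Given $0<\varepsilon<y-2$, we have $\mathbb P(\lambda_m\le y-\varepsilon)\to1$, so Lemma 4 gives $\mathbb P(D(y)\le\sqrt\varepsilon)\to1$. This proves the claim.

By bounded convergence, $\mathbb E\int_0^{x+1}D(y)\,dy\to0$. So for large $N$ the set
$$
\Omega=\Big\{\lambda\in W:\ \max_{i\le m}|\lambda_i-2|<\delta,\quad\int_0^{x+1}D(y)\,dy\le\delta\Big\}
$$
has probability at least $1/2$.

Let $S$ add $x-2\ge0$ to each of the first $m$ coordinates. This translation maps $W$ into $W$ and preserves the differences among those coordinates. For $\lambda\in\Omega$, formula (4) gives
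$$
\log\frac{\rho(\lambda)}{\rho(S\lambda)}=N\sum_{i\le m}\int_{\lambda_i}^{\lambda_i+x-2}\Big(\frac y2-G(y)\Big)dy\le Nm\big(I(x+\delta)+\delta\big).
$$
The inequality holds because the integrand is at most $I'+D$ and each interval lies in $[0,x+\delta]$. Every point of $S\Omega$ has its $m$th coordinate within $\delta$ of $x$. Hence
$$
\mathbb P(|\lambda_m-x|<\delta)\ge\int_\Omega\rho(S\lambda)\,d\lambda\ge\tfrac12e^{-Nm(I(x+\delta)+\delta)}.\qquad\square
$$

## 3. Counting critical points

From now on we allow $\alpha=0$. Define
$$
a=\frac{\nu''-\nu'}{4(\nu''+\nu')}\ge0,\qquad b=\frac{\nu'\sqrt{\nu''}}{\nu''+\nu'},\qquad\tau=\frac{\alpha}{\sqrt{\nu''+\nu'}} .
$$
Let $\xi\sim\mathcal N(0,1/N)$ be independent of $A$. The next identity is a common form of [AB, Proposition 3] and [ABC, Theorem 2.1].

**Proposition 5.** *For $N\ge2$, $0\le k<N$ and every Borel set $B$,*
$$
\mathbb E\,\mathrm{Crt}_{N,k}(B)=\sqrt{\frac{8\nu''}{\nu''+\nu'}}\,\Big(\frac{\nu''}{\nu'}\Big)^{\frac{N-1}2}\,\mathbb E\Big[e^{-Na\lambda_{k+1}^2}\,\mathbf 1\{\tau\xi-b\lambda_{k+1}\in B\}\Big].\tag{5}
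$$

*Proof.* The field $h(\sigma)=H_N(\sqrt N\sigma)/\sqrt N$ on the unit sphere has covariance $\nu(\sigma\cdot\sigma')$. We use the Kac–Rice formula [AT, §12.1], in the form stated in [ABC, Lemma 3.1]. It applies to a centered Gaussian field with smooth covariance for which $(\nabla h,\nabla^2h)$ is nondegenerate at each point, and it reads
$$
\mathbb E\,\mathrm{Crt}_{N,k}(B)=\int_{S^{N-1}}\mathbb E\Big[|\det\nabla^2h|\,\mathbf 1\{\operatorname{ind}\nabla^2h=k,\ h\in\sqrt NB\}\,\Big|\,\nabla h=0\Big]\,p_{\nabla h}(0)\,d\sigma .
$$
Here $p_{\nabla h}$ is the density of the gradient.

By isotropy it suffices to work at the north pole. In the chart $s\mapsto(s,\sqrt{1-|s|^2})$, the covariance is
$$
1+\nu'\,s\cdot t-\frac{\nu'}2(|s|^2+|t|^2)+\frac{\nu''}2(s\cdot t)^2+\frac{\nu''+\nu'}4|s|^2|t|^2,
$$
up to terms of degree at least three in $s$ or in $t$. So $\nabla h\sim\mathcal N(0,\nu'\,\mathrm{Id})$ is independent of $(h,\nabla^2h)$, and
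$$
\mathbb Eh^2=1,\qquad\mathbb E\,hh_{ij}=-\nu'\delta_{ij},\qquad\mathbb E\,h_{ij}h_{lr}=\nu''(\delta_{il}\delta_{jr}+\delta_{ir}\delta_{jl})+(\nu''+\nu')\delta_{ij}\delta_{lr}.
$$
Let $M$ be the upper left $(N-1)\times(N-1)$ block of $A$. Let $X\sim\mathcal N\big(0,\frac{\nu''+\nu'}{N\nu''}\big)$ be independent of $(A,\xi)$. Comparing covariances gives
$$
\big(h/\sqrt N,\ \nabla^2h\big)\overset d=\big(\tau\xi-bX,\ \sqrt{N\nu''}\,(X\,\mathrm{Id}-M)\big).
$$
In particular the nondegeneracy condition holds, and Kac–Rice becomes
$$
\mathbb E\,\mathrm{Crt}_{N,k}(B)=\Big(\frac{\nu''}{\nu'}\Big)^{\frac{N-1}2}\,\mathbb E\big[K(X)\,\mathbf 1\{\tau\xi-bX\in B\}\big],\tag{6}
$$
where
$$
K(x)=|S^{N-1}|\Big(\frac N{2\pi}\Big)^{\frac{N-1}2}\,\mathbb E\big[|\det(x\,\mathrm{Id}-M)|\,\mathbf 1\{\operatorname{ind}(x\,\mathrm{Id}-M)=k\}\big].
$$

The function $K$ does not depend on $\nu$. To identify it, take $\nu(t)=t^2$, realized by $h(\sigma)=-\sqrt{N/2}\;\sigma\cdot A\sigma$. The critical points of index $k$ are the two unit eigenvectors for $\lambda_{k+1}$, and at these points $h/\sqrt N=-\lambda_{k+1}/\sqrt2$. In this model $\nu'=\nu''=2$, $\tau=0$, $b=1/\sqrt2$, and $X$ has law $\gamma=\mathcal N(0,2/N)$. Since $B$ is arbitrary, (6) says that
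$$
K(x)\,\gamma(dx)=2\,\mathbb P(\lambda_{k+1}\in dx).
$$
For general $\nu$, the law of $X$ has density $\sqrt{2\nu''/(\nu''+\nu')}\,e^{-Nax^2}$ with respect to $\gamma$. Substituting in (6) gives (5). $\square$

## 4. Proof of Theorem 1

### Laplace's method

Put $m=k+1$. For Borel sets $U\subseteq\mathbb R^2$, let
$$
\mu_N(U)=\mathbb E\big[e^{-Na\lambda_m^2}\,\mathbf 1\{(\lambda_m,\xi)\in U\}\big].
$$
Define $J(x,v)=ax^2+mI(x)+v^2/2$ for $x\ge2$, and $J(x,v)=+\infty$ for $x<2$. If $U_\delta$ is the open square with center $(x,v)$ and side $2\delta$, then
$$
\lim_{\delta\downarrow0}\liminf_{N}\frac1N\log\mu_N(U_\delta)=\lim_{\delta\downarrow0}\limsup_N\frac1N\log\mu_N(U_\delta)=-J(x,v).\tag{7}
$$
Indeed, the weight contributes $ax^2$ and the independent Gaussian $\xi$ contributes $v^2/2$. For $\lambda_m$ we use Proposition 2: parts (a) and (c) if $x>2$, part (c) and the bound $\mathbb P\le1$ if $x=2$, and part (b) if $x<2$.

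Let $B$ be open, and put
$$
U=\{(x,v):\tau v-bx\in B\},\qquad V=\{(x,v):\tau v-bx\in\overline B\}.
$$
Since $U$ is open, (7) gives $\liminf\frac1N\log\mu_N(U)\ge-\inf_UJ$.

For the upper bound, take any real $r<\inf_VJ$. Choose $L>2$ with $mI(L)>r$ and $L^2/2>r$. Since $a\ge0$, Proposition 2(a),(b) and the Gaussian tail bound show that the complement of $[-L,L]^2$ has $\mu_N$-mass $O(e^{-Nr})$. By (7), the compact set $V\cap[-L,L]^2$ is covered by finitely many squares, each of mass $O(e^{-Nr})$. Hence $\limsup\frac1N\log\mu_N(U)\le-\inf_VJ$.

The expectation in (5) is $\mu_N(U)$. So, with
$$
\theta(u)=\frac12\log\frac{\nu''}{\nu'}-\inf\{J(x,v):\tau v-bx=u\},\tag{8}
$$
we have proved, for every mixture and every open $B$, that
$$
\sup_B\theta\le\liminf_N\frac1N\log\mathbb E\,\mathrm{Crt}_{N,k}(B)\le\limsup_N\frac1N\log\mathbb E\,\mathrm{Crt}_{N,k}(B)\le\sup_{\overline B}\theta .\tag{9}
$$

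### The explicit formula

Let $\alpha>0$. The constraint in (8) reads $v=(u+bx)/\tau$. Expanding, and using $\alpha^2+\nu'^2=\nu''+\nu'$, gives
$$
-ax^2-\frac{(u+bx)^2}{2\tau^2}=\varphi(u,x).
$$
Let $g(x)$ be the right side of (3). It is a decreasing homeomorphism from $[2,\infty)$ onto $(-\infty,-E_\infty]$, and
$$
\frac{\partial}{\partial x}\big[\varphi(u,x)-(k+1)I(x)\big]=\frac{\nu'\sqrt{\nu''}}{\alpha^2}\,\big(g(x)-u\big).
$$
So the maximum over $x\ge2$ is attained at $x=2$ if $u\ge-E_\infty$, and at $x=g^{-1}(u)$ otherwise. Thus $\theta$ is the function $\theta_{k,\nu}$ of (1). The maximizer is continuous in $u$, so $\theta_{k,\nu}$ is continuous. The two ends of (9) are therefore equal, which proves (2) and completes the proof of Theorem 1. $\blacksquare$

### The pure case

If $\nu(t)=t^p$, then $\tau=0$, $a=(p-2)/(4p)$ and $b=\sqrt{(p-1)/p}=E_\infty/2$. Formula (8) becomes
$$
\theta(u)=\frac12\log(p-1)-\frac{p-2}{4(p-1)}\,u^2-(k+1)\,I\Big(\frac{2|u|}{E_\infty}\Big)\qquad(u\le-E_\infty),
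$$
with $\theta(u)=-\infty$ for $u>-E_\infty$. The two ends of (9) agree whenever $-E_\infty\notin\partial B$, and also for every half-line $B=(-\infty,u)$. The half-line case is [ABC, Theorem 2.5].
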